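\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E\,}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\tilde{\mathcal Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\conv}{\mathrm{conv}\,}

\begin{document}

\title{Sharp anticoncentration of random vectors:\\ a proof of the Leader--Radcliffe conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Leader and Radcliffe (1994) on the concentration of sums of independent random vectors, for every number of summands and in every separable normed space. We also give a negative answer to a question of Jones (1978), for every $k\ge4$. Ju\v{s}kevi\v{c}ius and Kurauskas had shown that both proposed bounds hold asymptotically in a fixed finite-dimensional space.

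The main tool is an extension of Kleitman's argument from two-point distributions to paths in a graph.
\end{abstract}

\noindent\textbf{keywords}: concentration function; Littlewood--Offord problem; matching

\section{Introduction}

For a random vector $X$ in a real normed space write
\[
\Q(X)=\sup_S\pr(X\in S),
\]
where $S$ ranges over the open sets of diameter at most $1$. Throughout, spaces are separable, which avoids questions of measurability. Put $t_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}$. The central case of our results is the following.

\begin{theorem}\label{thm.front}
Let $X_1,\dots,X_n$ be independent random vectors in a normed space, with $\Q(X_i)\le\frac12$ for each $i$. Then
\begin{equation}\label{eq.front}
\Q(X_1+\dots+X_n)\le t_n .
\end{equation}
\end{theorem}

Equality holds when each $X_i$ is uniform on $\{0,v\}$ for one unit vector $v$. When each $X_i$ is uniform on two points at distance at least $1$, inequality \eqref{eq.front} is the Littlewood--Offord theorem of Erd\H{o}s \cite{E} on the line and of Kleitman \cite{K} in general. Leader and Radcliffe \cite{LR} proved \eqref{eq.front} for all real random variables, and conjectured it for normed spaces (their Conjecture~13). Earlier, Jones \cite{J} had asked about summands that are uniform on $k>3$ points of a Banach space, at mutual distances at least $1$. His question is whether the sum is most concentrated when all these sets equal one arithmetic progression.

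The closest work on both problems is that of Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK}. They obtained the two bounds in $\mathbb R^d$ up to a factor $1+o(1)$ as $n\to\infty$, where the error depends on $d$ and on the norm. They also obtained them exactly when all summands lie close to one line. Theorem~\ref{thm.front} needs no error factor and no assumption on the dimension or the supports. In the question of Jones, by contrast, the error factor turns out to be necessary.

Section~\ref{sec.results} states the results in full and Section~\ref{sec.outline} explains the method. The proofs occupy Sections~\ref{sec.discrete}--\ref{sec.examples}.

\section{Main results}\label{sec.results}

Two points are \emph{far} if their distance is at least $1$. As in \cite{JK}, a set of $k$ pairwise far points is a \emph{$k$-block}, or simply a \emph{block}.

Given $\alpha\in(0,1]$, let $k=\lfloor1/\alpha\rfloor$ and write $\alpha=\frac qk+\frac{1-q}{k+1}$. Let $\nu^*_\alpha$ be the mixture, with weights $q$ and $1-q$, of the uniform distributions on the centred arithmetic progressions of difference $1$ with $k$ and $k+1$ terms. For independent $Y_i\sim\nu^*_{\alpha_i}$ put
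\[
t(\alpha_1,\dots,\alpha_n)=\pr\big(Y_1+\dots+Y_n\in\{0,\tfrac12\}\big).
\]
Ju\v{s}kevi\v{c}ius \cite{Ju} showed that on the real line this is the largest possible concentration of a sum with $\Q(X_i)\le\alpha_i$. For $\alpha_i\ge\frac12$ we show that nothing changes in higher dimensions.

\begin{theorem}\label{thm.main}
Let $X_1,\dots,X_n$ be independent random vectors in a normed space, with $\Q(X_i)\le\alpha_i$ and $\alpha_i\in[\frac12,1]$. Then
\[
\Q(X_1+\dots+X_n)\le t(\alpha_1,\dots,\alpha_n).
\]
\end{theorem}

The bound is attained by $X_i=Y_iv$ for a unit vector $v$, and Theorem~\ref{thm.front} is the case $\alpha_i=\frac12$.

The same inequality for arbitrary $\alpha_i$ is Conjecture~2.5 of \cite{JK}. It is refuted there for $\alpha_1=\alpha_2\in[\frac38,\frac5{12})$ by a regular octagon, while the case of integer $1/\alpha_i$ is left open. Our second result shows that $\frac12$ is the true threshold.

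\begin{theorem}\label{thm.examples}
Let $0<\alpha<\frac12$ and $\alpha\ne\frac13$. There are $n\in\{2,3\}$ and independent random vectors $X_1,\dots,X_n$ in a finite-dimensional normed space such that $\Q(X_i)\le\alpha$ and
\[
\Q(X_1+\dots+X_n)>t(\alpha,\dots,\alpha).
\]
If $\alpha=1/k$ for an integer $k\ge4$, then each $X_i$ can be taken uniform on a $k$-block.
\end{theorem}

The last sentence answers the question of Jones. Thus we determine, for every $\alpha\neq\frac13$, whether the error factor in \cite[Theorem~2.1]{JK} can be dropped for all $n$ and all norms. We do not settle $\alpha=\frac13$. Our examples use specially built norms and small $n$, so they leave open what happens for $\alpha<\frac12$ in Hilbert space or for large $n$.

\section{The difficulties, the method and a plan of the proofs}\label{sec.outline}

Kleitman's proof splits the sum of a $j$-block and a $2$-block into a $(j+1)$-block and a $(j-1)$-block. A distribution with $\Q\le\frac12$ need not be a mixture of $2$-blocks. Following \cite{JK}, we study it through the graph that records which of its points are far. This graph need not be perfect, so we use matchings and paths in place of colourings.

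In Section~\ref{sec.decomposition} we separate a part of the distribution that is a mixture of $2$-blocks. The remaining, \emph{unmatched}, mass causes a loss in Kleitman's argument. On the other hand, its presence forces the matched part to contain paths with three or more vertices, in any prescribed direction. In Section~\ref{sec.split} we find a class of blocks to which such paths can be added, with a gain that repays the loss.

This works only for blocks with at least two points, since a single point provides no direction. The first summand therefore needs another argument, and for odd $n$ there is no room for error: \eqref{eq.front} is tight to first order in the unmatched mass. Section~\ref{sec.matched} recovers this first-order term for all summands at once, using random chains in the manner of Lubell \cite{L}. Section~\ref{sec.general} uses that estimate when the unmatched mass is small, and a second-order gain from the paths when it is not.

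\section{Reduction to finite multisets}\label{sec.discrete}

Call a random vector \emph{simple} if it is uniform on a finite multiset $V$. A \emph{cluster} is a submultiset containing no far pair. For a simple vector, $\Q$ is the largest size of a cluster divided by $|V|$.

\begin{lemma}\label{lem.discrete}
It suffices to prove Theorem~\ref{thm.main} for simple $X_i$ and rational $\alpha_i$.
\end{lemma}

\begin{proof}
An open set of diameter at most $1$ is an increasing union of closed sets of diameter less than $1$. Conversely, a set of diameter less than $1$ has an open neighbourhood of diameter at most $1$. So $\Q$ is also the supremum over Borel sets $A$ of diameter less than $1$.

Fix such an $A$ and $\zeta>0$, and choose $\theta>0$ with $\mathrm{diam}\,A+2n\theta<1-3\theta$. By separability there are finitely valued functions $X_i'$ of $X_i$ with $\pr(\|X_i-X_i'\|>\theta)\le\zeta$. The vectors $X_i''=X_i'/(1-3\theta)$ satisfy
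\[
\Q(X_i'')\le\alpha_i+\zeta,\qquad \Q\Big(\sum X_i''\Big)\ge\pr\Big(\sum X_i\in A\Big)-n\zeta .
\]
An arbitrarily small change of their probabilities makes them simple. The lemma follows because $t$ is continuous.
\end{proof}

In Sections~\ref{sec.decomposition}--\ref{sec.general} all random vectors are simple, summands are independent, and $A$ is an arbitrary set of diameter less than $1$. Repeated points of a multiset are treated as distinct vertices.

\section{Decomposition into edges and paths}\label{sec.decomposition}

An \emph{edge} is a far pair of points. We also regard an edge as the random vector uniform on its two endpoints. For an edge oriented from $u$ to $v$ fix, by the Hahn--Banach theorem, a linear functional $g$ of norm $1$ with $g(v-u)=\|v-u\|\ge1$. To the opposite orientation we assign $-g$.

The next lemma is a form of the standard decomposition of a graph along a critical independent set.

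\begin{lemma}\label{lem.hall}
Let $V$ be a multiset with even multiplicities whose clusters have size at most $\omega$. Then $V=U\uplus M$, where $|U|$ is even, $M$ is partitioned into edges, and every cluster in $M$ has size at most $\omega-|U|$.
\end{lemma}

\begin{proof}
Write $V=V_0\uplus V_0$, and let $N(\cdot)$ denote neighbourhoods in the graph of far pairs on $V_0$. Choose a cluster $I\subseteq V_0$, possibly empty, that maximizes $|I|-|N(I)|$. Put $R=V_0\setminus(I\cup N(I))$.

Each $Y\subseteq N(I)$ has at least $|Y|$ neighbours in $I$, since otherwise $I\setminus N(Y)$ would be a better choice. By Hall's theorem $N(I)$ can be matched into $I$.

Each cluster $J\subseteq R$ has at least $|J|$ neighbours in $R$, since otherwise $I\cup J$ would be better. The same then holds for every $J\subseteq R$, because the neighbours of the cluster $J\setminus N(J)$ lie outside $J$. By Hall's theorem some permutation of $R$ maps every point to a far point. Hence $R\uplus R$ is partitioned into edges.

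Let $U$ consist of both copies of the unmatched points of $I$. A cluster in $M=V\setminus U$ contains at most $2|N(I)|$ copies of points of $I\cup N(I)$. Replacing these by both copies of $I$ gives a cluster that is larger by at least $|U|$.
\end{proof}

Call $\hat X$ \emph{$\eps$-matched} if it is uniform on a multiset partitioned into $\nu$ edges, all of whose clusters have size at most $(1-\eps)\nu$. Here $0\le\eps<1$ and $\eps\nu$ is an integer.

We say that $X$ has \emph{type} $(a,b)$, where $a\le b$, if it is a mixture of an arbitrary simple vector with weight $a$ and an $\eps$-matched vector $\hat X$ with weight $1-a$, and $b=(1-a)\eps$. In the first alternative we call $X$ \emph{unmatched}. Such an $X$ has $\Q(X)\le a+\frac12(1-a-b)\le\frac12$.

\begin{corollary}\label{cor.type}
(i) If $\Q(X)\le\frac12$, then $X$ has type $(a,a)$ with $a=\eps/(1+\eps)<\frac12$.

(ii) If $\Q(X)\le\alpha$ for a rational $\alpha\in[\frac12,1]$, then $X$ is a mixture of two simple vectors with weights $2\alpha-1$ and $2-2\alpha$, and the second has $\Q\le\frac12$.
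\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem.hall} with $\omega=|V|/2$ and take $\eps\nu=|U|/2$.

For (ii), enlarge the multiplicities so that they and $m=(2\alpha-1)|V|$ are even integers, and take $\omega=\alpha|V|$. If $m\le|U|$, remove $m$ points of $U$. The remaining clusters have size at most $\alpha|V|-m=(|V|-m)/2$. If $m>|U|$, remove $U$ and $(m-|U|)/2$ edges, which leaves a union of edges.
\end{proof}

The following is a variant of the Gallai--Milgram theorem \cite{GM}.

\begin{lemma}\label{lem.paths}
Let $\hat X$ be $\eps$-matched on $M$, and order $M$ linearly. Then $M$ can be partitioned into increasing paths, each with at least two vertices and with consecutive vertices far, so that the proportion of internal vertices is exactly $\eps$.
\end{lemma}

\begin{proof}
Form a bipartite graph on two copies of $M$ by joining the first copy of $u$ to the second copy of $v$ when $u<v$ and $u,v$ are far. Matchings in this graph correspond to partitions of $M$ into increasing paths. For any vertex cover, the points with neither copy in the cover form a cluster. So by K\H{o}nig's theorem a maximum matching has at least $2\nu-(1-\eps)\nu=(1+\eps)\nu$ edges.

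Start with the $\nu$ given edges and augment $\eps\nu$ times. Augmentation keeps covered vertices covered, so no point of $M$ becomes isolated. Counting degrees shows that exactly $2\eps\nu$ points are internal.
\end{proof}

\section{Split blocks}\label{sec.split}

For a block $B$ define
\[
\Phi(B;X_1,\dots,X_s)=\sum_{z\in B}\pr(z+X_1+\dots+X_s\in A).
\]
Let $f_s(j)$ be the probability that a simple random walk started at $j\ge0$ stays positive for $s$ steps. Equivalently, it is the sum of the $j$ largest probabilities of $\mathrm{Bin}(s,\frac12)$. In particular $f_s(1)=t_s$. By the ballot theorem, if $W$ is a simple random walk started at $0$, then
\[
\Delta_s(j):=f_s(j)-f_{s+1}(j)=\tfrac{j}{s+1}\,\pr(W_{s+1}=j).
\]
This vanishes when $s+j$ is even. For even $s\ge2$ we have $\Delta_s(3)=\frac{3s}{s+4}\Delta_s(1)\ge\Delta_s(1)$. Both $f$ and $\Delta$ vanish at $j=0$ and satisfy the recursion
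\[
f_{s+1}(j)=\tfrac12\big(f_s(j-1)+f_s(j+1)\big)\qquad(j\ge1).
\]
Finally, for odd $n\ge3$,
\begin{equation}\label{eq.t}
t_{n-2}=t_{n-1}=\Big(1+\frac1n\Big)t_n,\qquad t_{n+1}=t_n,\qquad t_{n+2}=\Big(1-\frac1{n+3}\Big)t_n .
\end{equation}

Part (i) of the next lemma is Kleitman's theorem \cite{K}.

\begin{lemma}\label{lem.kleitman}
Let $B$ be a $j$-block and let $e_1,\dots,e_s$ be edges.

(i) $\Phi(B;e_1,\dots,e_s)\le f_s(j)$.

(ii) If $s+j$ is odd and $X$ has type $(a,b)$, then
\[
\Phi(B;e_1,\dots,e_{s-1},X)\le f_s(j)-4b\Delta_s(j).
\]
\end{lemma}

\begin{proof}
Orient an edge from $u$ to $v$, and let $z\in B$ maximize its functional. Then $(B+u)\cup\{z+v\}$ and $(B\setminus\{z\})+v$ are blocks of sizes $j+1$ and $j-1$. By the recursion, this reduces (i) to the trivial case $s=0$, and (ii) to the case $s=1$.

In that case $j$ is even and $\Phi(B;X)\le1$, which suffices for $j\ge4$. For $j=2$ we have $\Phi(B;X)\le a+(1-a)(1-\eps)=1-b$, and $\Delta_1(2)=\frac14$.
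\end{proof}

We define \emph{split} blocks recursively. Sets with at most one point are split. A union $B^-\cup B^+$ of two non-empty split blocks is split if some functional $g$ of norm $1$ satisfies $g(z^+-z^-)\ge1$ for all $z^\pm\in B^\pm$. Every edge is split, and so are translates and subsets of split blocks.

\begin{lemma}\label{lem.step}
Let $B$ be a split $j$-block with $j\ge2$, let $X$ have type $(a,b)$, and let $\mathbf Z$ be a list of further summands. For some $q\le2b$, the quantity $\Phi(B;X,\mathbf Z)$ is the expectation of a random term of the following kinds:
\begin{itemize}
\item[(U)] with probability $a$, a term $\Phi(B';\mathbf Z)$ with $|B'|=j$;
\item[(I)] with probability $b$, a term $\Phi(B';\mathbf Z)$ with $|B'|=j\pm2$;
\item[(E)] with probability $q$, a term $\Phi(B';\mathbf Z)$ with $|B'|=j\pm1$;
\item[(P)] with probability $1-a-b-q$, a term $\Phi(B;e,\mathbf Z)$ with $e$ an edge.
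\end{itemize}
Each $B'$ is split, and the two signs are equally likely. Terms of kind (P) may also be rewritten as terms of kind (E).
\end{lemma}

\begin{proof}
The unmatched part of $X$ gives (U). Let $g$ split $B$ into $B^-$ and $B^+$. Order the support of $\hat X$ so that $g$ is non-decreasing, and apply Lemma~\ref{lem.paths}.

For neighbours $v,u$ on a path, define $z(v,u)\in B$ as follows. Start in $B^+$ if $u>v$, and in $B^-$ otherwise. At each later splitting, by a functional $g'$, pass to the upper part if $g'(u-v)\ge0$ and to the lower part otherwise. Stop when a single point remains.

Along each path declare the vertices alternately \emph{receivers} and \emph{givers}, choosing between the two patterns by a fair coin. Attach the block $B+v$ to each vertex $v$. Whenever a receiver $v$ is adjacent to a giver $u$, move the point $z(v,u)+u$ from the block of $u$ to the block of $v$. An internal vertex has one earlier and one later neighbour, so its two moves use different parts $B^\pm$. Thus a giver loses as many distinct points as it has neighbours, and its block remains split.

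The block of a receiver $v$ also remains split. Indeed, put each new point $z(v,u)+u$ in the same parts as $z(v,u)+v$. At every splitting, the new point is displaced away from the opposite part, so the functional still works. At the end, separate the two points by the functional of the edge $uv$.

The internal vertices give (I). The ends of paths with at least three vertices give (E), and there are at most twice as many such ends as internal vertices. The paths with two vertices give (P) if we leave them untouched, and (E) if we do not.
\end{proof}

We shall prove the following statement by induction on $s$.
\begin{itemize}
\item[$(H_s)$] If $B$ is split and $\Q(X_i)\le\frac12$ for all $i$, then $\Phi(B;X_1,\dots,X_s)\le f_s(|B|)$.
\end{itemize}
When $s+|B|$ is odd, there is room to spare. Write $x_+=\max(x,0)$.

\begin{lemma}\label{lem.slack}
Assume $(H_{s'})$ for all $s'<s$. Let $B$ be a split $j$-block with $j\ge2$ and $s+j$ odd. Let $\mathbf Z$ consist of $s-k$ edges and $k\ge1$ vectors $X_1,\dots,X_k$ of types $(a_i,b_i)$. Define
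\begin{equation}\label{eq.eta}
\eta_k=4b_k,\qquad \eta_i=2b_i+(1-a_i-2b_i)_+\,\eta_{i+1}\quad(i<k).
\end{equation}
Then $\Phi(B;\mathbf Z)\le f_s(j)-\eta_1\Delta_s(j)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ is Lemma~\ref{lem.kleitman}(ii). For $k\ge2$, apply Lemma~\ref{lem.step} to $X_1$ and bound the average term of each kind.

By $(H_{s-1})$, kind (U) gives at most $f_{s-1}(j)=f_s(j)$, and kind (I) gives at most
\[
\tfrac12\big(f_{s-1}(j+2)+f_{s-1}(j-2)\big)=2f_{s+1}(j)-f_{s-1}(j)=f_s(j)-2\Delta_s(j).
\]
By induction, kind (P) gives at most $f_s(j)-\eta_2\Delta_s(j)$, and so does kind (E) if $j\ge3$. If $j=2$, then $s-1\ge2$ is even. We use induction for the $3$-blocks and $(H_{s-1})$ for the $1$-blocks. Since $\Delta_{s-1}(3)\ge\Delta_s(2)$, kind (E) gives at most $f_s(2)-\frac12\eta_2\Delta_s(2)$.

The total saving is therefore at least $\big(2b_1+(1-a_1-b_1-\frac q2)\eta_2\big)\Delta_s(j)$. The coefficient of $\eta_2$ here is non-negative and at least $1-a_1-2b_1$.
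\end{proof}

\section{Concentration for sums of matched vectors}\label{sec.matched}

Let $\sigma_k$ be the $k$th elementary symmetric polynomial in $\eps_1,\dots,\eps_n$, and put
\[
\Omega=\sum_{i=1}^n\frac{\eps_i}{1-\eps_i}.
\]
The next lemma gives $\delta\ge\sigma_1$ to first order, which is what odd $n$ requires.

\begin{lemma}\label{lem.matched}
Let $n=2r+1\ge3$, let $\hat X_i$ be $\eps_i$-matched, and define $\delta$ by
\[
\pr(\hat X_1+\dots+\hat X_n\in A)=t_n(1-\delta/n).
\]
Then $(1-\delta)\Omega\le\delta+\mathcal E$, where $\mathcal E=\sigma_2$ for $n=3$, and $\mathcal E=\frac4{n+3}\sigma_2+\frac12\sigma_3$ for $n\ge5$.
\end{lemma}

\begin{proof}
Choose independently a uniform edge $e_i$ among the $\nu_i$ edges of each $\hat X_i$. This gives a random cube $Q=e_1\times\dots\times e_n$. We write each vertex of a cube as the sum of its coordinates. Let $F$ be the set of vertices of $Q$ that lie in $A$, and define $\delta(Q)$ by $2^{-n}|F|=t_n(1-\delta(Q)/n)$. Then $\E\delta(Q)=\delta$, and $\delta(Q)\ge0$ by Lemma~\ref{lem.kleitman}(i).

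Once the edges are oriented, let $d_i$ be the vector of $e_i$ and $g_i$ its functional. Call a family of edges \emph{aligned} if it can be oriented so that $g_i(d_l)>0$ for all $i\ne l$ in the family. This orientation is unique up to reversing all edges. It orders the corresponding cube, and any two distinct comparable vertices are far.

Let $\rho\ge\rho'$ be the probabilities of a middle value of $\mathrm{Bin}(n-2,\frac12)$ and of the next value outwards, with $\rho'=0$ if $n=3$. By \eqref{eq.t},
\begin{equation}\label{eq.rho}
t_n=\tfrac14(3\rho+\rho'),\qquad t_n/n=\tfrac14(\rho-\rho').
\end{equation}

\emph{Step 1: if $Q$ is not aligned, then $\delta(Q)\ge1$.}
If all pairs and triples of edges were aligned, we could orient every edge to agree with $e_1$, and $Q$ would be aligned.

If a pair is not aligned, then $g_i(d_l)g_l(d_i)\le0$. Both $d_i+d_l$ and $d_i-d_l$ then have norm at least $1$, so $e_i\times e_l$ is a $4$-block. If a triple is not aligned although its pairs are, it can be oriented so that all six numbers $g_i(d_l)$ are negative. Its cube is then the union of two $4$-blocks, namely $\{000,100,010,001\}$ and its complement.

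Since $f_{n-3}(4)=f_{n-2}(4)$, in both cases Lemma~\ref{lem.kleitman}(i) and \eqref{eq.rho} give
\[
2^{-n}|F|\le\tfrac14f_{n-2}(4)=\tfrac12(\rho+\rho')=t_n-t_n/n .
\]

\emph{Step 2: gaps.}
Let $Q_{-i}$ be the cube with $e_i$ omitted, and let $\Pi$ be the set of $i$ for which $Q_{-i}$ is aligned. For $i\in\Pi$, choose uniformly one of the two orientations of $Q_{-i}$, and then a maximal chain $z_0<\dots<z_{2r}$ in it.

Call an edge of $\hat X_i$ a \emph{gap} for this chain if $z_r+x\notin A$ for both its endpoints $x$. The points $x$ with $z_r+x\in A$ form a cluster, so there are at least $\eps_i\nu_i$ gaps. Let $\gamma_i(Q)$ be the probability, over the chain, that $e_i$ is a gap.

For each $x\in e_i$, at most one of the points $z_k+x$ lies in $A$. Moreover, $z_r+x\in A$ for at most one $x\in e_i$. The middle level of $Q_{-i}$ has measure $t_n(1+1/n)$, and every other level has measure at most $t_n(1-1/n)$. Averaging over chains gives
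\begin{equation}\label{eq.one}
\delta(Q)\ge\gamma_i(Q)\qquad(i\in\Pi).
\end{equation}
Together with Step 1, this yields
\begin{equation}\label{eq.pi}
1-\delta\le(1-\eps_i)\,\pr(i\in\Pi).
\end{equation}

\emph{Step 3: excused gaps.}
We would like to add up \eqref{eq.one} over $i$, but first some gaps must be discarded. For an oriented edge $\vec e$ with functional $g$, rank the edges of $\hat X_i$ by the minimum of $g$ on their endpoints, breaking ties by a fixed rule. Let $T_i(\vec e\,)$ consist of the $\eps_i\nu_i$ highest edges.

Given the chain, let $\vec e$ be its step from $z_{r-1}$ to $z_r$, with functional $g$. Call an edge $e'$ of $\hat X_i$ \emph{low} if $z_k+x\in A$ for some $k<r$ and some endpoint $x$ that minimizes $g$ on $e'$. Call $e'$ \emph{excused} if it is low and not in $T_i(\vec e\,)$, or if the same holds for the reversed chain.

At least $\eps_i\nu_i$ gaps are not excused. This is clear if no edge is excused. Otherwise, by symmetry, some edge outside $T_i(\vec e\,)$ is low, with witness $z_k+x\in A$. For any endpoint $x'$ of an edge in $T_i(\vec e\,)$ and any $k'\ge r$, we have
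\[
g(z_{k'}+x'-z_k-x)\ge1,\qquad\text{so that}\qquad z_{k'}+x'\notin A .
\]
Hence every edge of $T_i(\vec e\,)$ is a gap and is not low for the reversed chain. So none of these edges is excused.

Let $\gamma_i^*(Q)\le\gamma_i(Q)$ be the probability that $e_i$ is a gap that is not excused, and put $\Gamma(Q)=\sum_{i\in\Pi}\gamma_i^*(Q)$. By \eqref{eq.pi},
\[
(1-\delta)\Omega\le\sum_i\eps_i\,\pr(i\in\Pi)\le\E\Gamma(Q).
\]
It remains to prove that $\E(\Gamma(Q)-\delta(Q))\le\mathcal E$.

Independently of $Q$, choose uniformly an index $l$, an orientation $\vec e_l$ of $e_l$, and an $(r+1)$-subset $I$ of $\{1,\dots,n\}\setminus\{l\}$. Put
\[
K=|\{i\in I: e_i\in T_i(\vec e_l)\}| .
\]

\emph{Step 4: aligned cubes.}
Suppose $Q$ is aligned. Choose $i$ uniformly and insert the step $e_i$ at the middle of the random chain of $Q_{-i}$. The result is a uniform maximal chain $c_0<\dots<c_n$ of $Q$, with a uniform orientation, and it meets $F$ at most once. Say that it \emph{misses} if it avoids $F$, and that it is \emph{off-centre} if it meets $F$ outside $\{c_r,c_{r+1}\}$. Since $\binom n{r-1}/\binom nr=1-\frac2{r+2}$,
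\[
\delta(Q)/n\ge\pr(\text{miss})+\tfrac2{r+2}\,\pr(\text{off-centre}).
\]

If the chain meets $F$ at $c_r$ or $c_{r+1}$, then $e_i$ is not a gap. If it meets $F$ before $c_r$, then $e_i$ is low. In that case it is excused unless $e_i\in T_i(\vec e_l)$, where $\vec e_l$ is the step into $c_r$. Given $c_0,\dots,c_r$, the index $i$ is uniform on the set $I$ of the $r+1$ unused directions. Meeting $F$ after $c_{r+1}$ is symmetric. Therefore
\begin{equation}\label{eq.aligned}
\Gamma(Q)-\delta(Q)\le2n\,\E\Big[\Big(\frac K{r+1}-\frac2{r+2}\Big)_+\,\Big|\,Q\Big].
\end{equation}

\emph{Step 5: cubes that are not aligned.}
If $|\Pi|\le1$, then $\Gamma(Q)\le\delta(Q)$ by \eqref{eq.one}.

Suppose $\Pi=\{i,j\}$. Orient the other $n-2$ edges so that they are aligned, and orient $e_i$ and $e_j$ to agree with them. Since $Q$ is not aligned, $g_i(d_j)\le0$ or $g_j(d_i)\le0$, and so $\|d_i-d_j\|\ge1$. Take a uniform maximal chain in the cube of the other edges, with positions numbered $\pm\frac12,\pm\frac32,\dots$ from its centre. For $xy\in\{0,1\}^2$ let $h_{xy}$ be the position, if there is one, at which this chain meets $F$ when the coordinates $i,j$ equal $x,y$. Whenever the positions being compared exist,
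\begin{equation}\label{eq.h}
h_{00}>h_{10}>h_{11},\quad h_{00}>h_{01}>h_{11},\quad h_{00}\ge h_{11},\quad h_{10}\ne h_{01}.
\end{equation}
The third relation follows from the functional of a step of the chain.

Let $m$ be the number of these positions that equal $\pm\frac12$. By \eqref{eq.rho}, $\delta(Q)\ge3-\E m$. Also $\gamma_i+\gamma_j=2-\frac12\E L$, where
\[
L=2\cdot\mathbf 1_{h_{00}=1/2}+2\cdot\mathbf 1_{h_{11}=-1/2}+\mathbf 1_{|h_{10}|=1/2}+\mathbf 1_{|h_{01}|=1/2}.
\]
Relations \eqref{eq.h} force $m\le2$, and force $L\ge2$ when $m=2$. Thus $3-m\ge2-L/2$, and again $\Gamma(Q)\le\delta(Q)$.

If $n\ge5$, then $|\Pi|\ge3$ is impossible. Indeed, take three elements of $\Pi$ and a fourth index $l$. Any two edges together with $e_l$ lie in one of the three aligned families. So orienting all edges to agree with $e_l$ would align $Q$.

The remaining case is $n=|\Pi|=3$. Orient the edges so that all $g_i(d_l)$ with $i\ne l$ are negative. The middle level of each $Q_{-i}$ is then $\{00,11\}$. Call $000$ and $111$ \emph{heavy} and the other six vertices \emph{light}. If $F$ has $u$ heavy and $v$ light vertices, then
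\[
\gamma_1+\gamma_2+\gamma_3=3-\tfrac12(3u+v),\qquad\delta(Q)=3-u-v .
\]
The light vertices form a block, so $v\le1$. Hence $\sum\gamma_i\le\delta(Q)$ unless $F$ is a single light vertex, in which case $\sum\gamma_i=\delta(Q)+\frac12$.

By symmetry let $F=\{100\}$, and let $\vec e_1$ point from $1$ to $0$. For $i=2,3$, with probability $\frac12$ the chain of $Q_{-i}$ is, up to reversal, the one starting with the step $\vec e_1$. For that chain $e_i$ is a low gap, so it is excused unless $e_i\in T_i(\vec e_1)$. Thus $\Gamma(Q)\le\delta(Q)$ unless both $e_2\in T_2(\vec e_1)$ and $e_3\in T_3(\vec e_1)$. In all cases $\Gamma(Q)-\delta(Q)\le3\,\pr(K=2\mid Q)$.

\emph{Step 6: the error term.}
Given $l$, $\vec e_l$ and $I$, the events counted by $K$ are independent, with probabilities $\eps_i$. The set $I$ is a uniform $(r+1)$-subset of $\{1,\dots,n\}$, so
\[
\E\binom K2=\frac{r+1}{2n}\sigma_2,\qquad \E\binom K3=\frac{(r+1)(r-1)}{2n(2r-1)}\sigma_3\le\frac{r+1}{4n}\sigma_3 .
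\]
For $n=3$ the right side of \eqref{eq.aligned} is $2\,\pr(K=2\mid Q)$. So the expected excess is at most $3\,\pr(K=2)=\sigma_2$. For $n\ge5$ only aligned cubes contribute, and
\[
\Big(\frac K{r+1}-\frac2{r+2}\Big)_+\le\frac{2}{(r+1)(r+2)}\binom K2+\frac1{r+1}\binom K3 .
\]
So the expected excess is at most $\frac2{r+2}\sigma_2+\frac12\sigma_3=\mathcal E$.
\end{proof}

\section{The general result and its proof}\label{sec.general}

\begin{theorem}\label{thm.H}
The statement $(H_n)$ holds for every $n\ge0$.
\end{theorem}

\begin{proof}
The statement $(H_0)$ is trivial. Assume $(H_s)$ for all $s<n$. By Corollary~\ref{cor.type}(i), $X_i$ has type $(a_i,a_i)$ with $a_i=\eps_i/(1+\eps_i)$. We may assume $\eps_1\le\dots\le\eps_n$.

If $|B|=j\ge2$, then Lemma~\ref{lem.step} and $(H_{n-1})$ give
\[
\Phi(B;X_1,\dots,X_n)\le2a_1f_{n+1}(j)+(1-2a_1)f_n(j)\le f_n(j).
\]
So we may take $B=\{0\}$. The case $n=1$ is the hypothesis. For even $n$ we condition on $X_n$ and use $t_n=t_{n-1}$. Now let $n\ge3$ be odd, and define $\tau$ by
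\[
\pr(X_1+\dots+X_n\in A)=t_n(1+\tau/n).
\]
We must show that $\tau\le0$. Put $\theta_5=\frac13$, and $\theta_n=\frac14$ for $n\ge7$.

\medskip
\emph{Case 1: $n=3$, or $n\ge5$ and $\sigma_1\le\theta_n$.}
Condition on the set $C$ of unmatched summands and on their values. A given $C$ has probability $\eps_C/\prod_i(1+\eps_i)$, where $\eps_C=\prod_{i\in C}\eps_i$. With $\delta$ as in Lemma~\ref{lem.matched}, it therefore suffices to show that
\begin{equation}\label{eq.goal}
\sum_{C\ne\emptyset}\eps_C\tau_C\le\delta,\qquad\text{where}\quad\Q\Big(\sum_{i\notin C}\hat X_i\Big)=t_n(1+\tau_C/n).
\end{equation}

Let $|C|=1$, and let $J$ be the complement of $C$. Order $J$ at random. Condition on the edge of the first vector and use it as the block. Apply Lemma~\ref{lem.slack} to the other $n-2$ vectors, which have types $(0,\eps_i)$. By \eqref{eq.t}, $\frac12f_{n-2}(2)=t_n(1+1/n)$ and $\frac12\Delta_{n-2}(2)=t_n/n$. Hence
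\[
\tau_C\le\prod_{i\in J}(1-w_i\eps_i)\le1-\sum_{i\in J}w_i\eps_i+\sum_{\{i,l\}\subseteq J}w_iw_l\eps_i\eps_l ,
\]
where $w_i$ is $0$ for the first index, $4$ for the last, and $2$ for the others. The second inequality holds because all factors except possibly the last lie in $[0,1]$. Over the random order, $\E w_i=2$ and $\E w_iw_l=\beta:=4-\frac8{(n-1)(n-2)}$. So the sets with $|C|=1$ contribute at most $\sigma_1-4\sigma_2+3\beta\sigma_3$ to the sum in \eqref{eq.goal}.

Suppose $n=3$, so that $\beta=0$. If $C$ omits only $i$, then $\Q(\hat X_i)\le\frac12(1-\eps_i)$ gives $\tau_C\le1-4\eps_i$. Also $\tau_{\{1,2,3\}}=5$. So the sum in \eqref{eq.goal} is at most $\sigma_1-3\sigma_2-7\sigma_3$.

Let $P_k$ be the probability that exactly $k$ of three independent events with probabilities $\eps_i$ occur. Then $\Omega=P_1/P_0$, and Lemma~\ref{lem.matched} gives
\[
\delta\ge\frac{\Omega-\sigma_2}{1+\Omega}\ge\frac{P_1}{P_0+P_1}-\sigma_2\ge P_1-\sigma_2\ge\sigma_1-3\sigma_2 .
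\]
This proves \eqref{eq.goal} for $n=3$.

Suppose $n\ge5$. For $|C|=k\ge2$, Lemma~\ref{lem.kleitman}(i) gives $\tau_C\le n(t_{n-k}/t_n-1)$. This bound equals $1$ for $k=2$, equals $\frac{2n-1}{n-2}$ for $k=3,4$, and equals $11$ for $k=n=5$. It is always at most $\frac{nk}{n-k+1}\le k^2$, because $(m+1)t_m$ is non-decreasing in $m$. Using $\sigma_{k+1}\le\sigma_1\sigma_k/(k+1)$, we find that the sum in \eqref{eq.goal} is at most
\[
R:=\sigma_1-3\sigma_2+\Lambda\sigma_3 ,
\]
where we may take
\begin{align*}
\Lambda&=13.4>10+3+\tfrac3{12}+\tfrac{11}{180}&&(n=5),\\
\Lambda&=15>12+2.6+\tfrac{2.6}{16}+\sum_{k\ge5}\tfrac{6k^2}{k!}4^{3-k}&&(n\ge7).
\end{align*}

By Lemma~\ref{lem.matched}, $\delta\ge R$ follows once we show $(1-R)\Omega\ge R+\mathcal E$. This is an equality if $\sigma_2=0$. Otherwise put $\xi=\sigma_3/\sigma_2$. Newton's inequalities give $\xi\le\frac{n-2}{3n}\sigma_1$, and in particular $3-\Lambda\xi>0$. We have $\Omega\ge\sigma_1$ and
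\[
(1-\sigma_1)\Omega=\sigma_1-2\sigma_2-\sum_i\frac{\eps_i^2(\sigma_1-\eps_i)}{1-\eps_i}\ge\sigma_1-2\sigma_2-\frac{\sigma_1\sigma_2-3\sigma_3}{1-\sigma_1}.
\]
Consequently
\[
\frac{(1-R)\Omega-R-\mathcal E}{\sigma_2}\ge(1+\sigma_1)(3-\Lambda\xi)-2-\frac{\sigma_1-3\xi}{1-\sigma_1}-\frac\xi2-\frac4{n+3}.
\]
The right side decreases in $\xi$, so we may substitute $\xi=\frac{n-2}{3n}\sigma_1$. It then becomes a concave function of $\sigma_1$, which is positive at $0$. At $\sigma_1=\theta_n$ it exceeds $0.07$ if $n=5$, and for $n\ge7$ it equals
\[
\frac7{48}+\frac{61}{24n}-\frac4{n+3}\ge\frac7{48}-\frac1{10}>0 .
\]
This completes Case 1.

\medskip
\emph{Case 2: $n\ge5$ and $\sigma_1>\theta_n$.}
For $i\ge3$ let $\eta_i$ be given by \eqref{eq.eta} for the list $X_i,\dots,X_n$. That is,
\[
\eta_n=4a_n,\qquad\eta_i=2a_i+(1-3a_i)_+\,\eta_{i+1}.
\]

Suppose first that $X_1$ is unmatched. If $X_2$ is unmatched too, we use $(H_{n-2})$. Otherwise we use the edge of $X_2$ as the block in Lemma~\ref{lem.slack}. By \eqref{eq.t}, the conditional probability that the sum lies in $A$ is at most
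\[
t_n+\frac{t_n}{n}\big(1-(1-a_2)\eta_3\big).
\]

Suppose next that $X_1$ is matched, with edge $e$. The conditional probability is now $\frac12\Phi(e;X_2,\dots,X_n)$. Apply Lemma~\ref{lem.step} to $X_2$. In case (P), which has probability at least $(1-4a_2)_+$, apply it once more, to $X_3$. Bounding all the resulting terms by $(H_{n-2})$ and $(H_{n-1})$ would give $\frac12f_{n-1}(2)=t_n$, since $f_n(2)=f_{n-1}(2)$.

However, Lemma~\ref{lem.slack} applies to the non-empty blocks of kinds (U) and (I). For $X_i$, $i=2,3$, it saves
\[
\tfrac12a_i\eta_{i+1}\big(\Delta_{n-2}(2)+\tfrac12\Delta_{n-2}(4)\big)=a_i\eta_{i+1}\Delta_n(2)=a_i\eta_{i+1}\frac{2t_n}{n+3}.
\]
With $c=\frac{2n}{n+3}$ we obtain
\[
\tau\le a_1\big(1-(1-a_2)\eta_3\big)-c(1-a_1)\big(a_2\eta_3+(1-4a_2)_+a_3\eta_4\big).
\]
Write $a=a_2$. Since $(1-a_1)a_i\ge(1-a)a_1$ for $i=2,3$, it suffices to prove
\begin{equation}\label{eq.large}
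(1-a)\big((1+c)\eta_3+c(1-4a)_+\eta_4\big)\ge1 .
\end{equation}
Note that $c\ge\frac54$, and that the recursion for $\eta_i$ implies
\begin{equation}\label{eq.prod}
\tfrac23-\eta_i\le\tfrac23(1-6a_n)_+\prod_{i\le l<n}(1-3a_l)_+ .
\end{equation}
If $\frac13\le a<\frac12$, then $\eta_3\ge2a$ and $\frac92a(1-a)\ge1$. If $\frac16\le a\le\frac13$, then $\eta_3\ge\frac23$ by \eqref{eq.prod}. In both ranges \eqref{eq.large} follows.

Finally let $a<\frac16$, so that $\eps_2<\frac15$. We have $(1-6a_n)_+\le(1-3a_n)_+^2$ and $1-3a_l=\frac{1-2\eps_l}{1+\eps_l}\le e^{-3\eps_l}$. So \eqref{eq.prod} gives
\[
\eta_i\ge h(\eps_i+\dots+\eps_n+\eps_n),\qquad\text{where}\quad h(y)=\tfrac23(1-e^{-3y}).
\]
The argument of $h$ has $n-i+2$ terms, whose mean is at least $\max(\sigma_1/n,\eps_2)$. Set
\[
(c_0,p,w_0)=(\tfrac54,4,\tfrac1{15})\ \text{ if }n=5,\qquad(c_0,p,w_0)=(\tfrac75,6,\tfrac1{28})\ \text{ if }n\ge7,
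\]
and put $w=\max(w_0,\eps_2)\le\frac15$. Then $c\ge c_0$, $\eta_3\ge h(pw)$ and $\eta_4\ge h((p-1)w)$. Also $a\le w$ and $1-a\ge1/(1+w)$. So \eqref{eq.large} follows from
\[
(1+c_0)h(pw)+c_0(1-4w)h((p-1)w)-1-w\ge0 .
\]
The left side is concave on $[w_0,\frac15]$. At $w_0$ it exceeds $0.03$ for the first triple and $0.05$ for the second. At $\frac15$ it is at least $\frac94h(\frac45)-\frac65>0.16$. This completes Case 2 and the induction.
\end{proof}

\begin{proofof}{Theorems~\ref{thm.front} and \ref{thm.main}}
By Lemma~\ref{lem.discrete} we may assume that the $X_i$ are simple and the $\alpha_i$ rational. Decompose each $X_i$ as in Corollary~\ref{cor.type}(ii). Let $N$ be the number of summands that come from their second component. Condition on the chosen components and on the values of the other summands. Theorem~\ref{thm.H} with a one-point block then gives $\Q(X_1+\dots+X_n)\le\E t_N$.

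Here $N$ is a sum of independent Bernoulli variables with means $2-2\alpha_i$. The variable $Y_i\sim\nu^*_{\alpha_i}$ is uniform on $\{\pm\frac12\}$ with probability $2-2\alpha_i$, and is $0$ otherwise. Hence $\E t_N=t(\alpha_1,\dots,\alpha_n)$.
\end{proofof}

\section{Counterexamples below one half}\label{sec.examples}

Let $V_1,\dots,V_n$ be disjoint finite sets, and regard their elements as a basis of a real vector space. Identify a tuple in $V_1\times\dots\times V_n$ with the sum of its entries. For a set $F$ of tuples and $u\in V_i$, the \emph{slice} $F_u$ consists of the tuples of $F$ that contain $u$, with $u$ deleted.

\begin{lemma}\label{lem.norm}
For every non-empty $F$ there is a norm in which $F$ has diameter less than $1$, and in which two points $u,v$ of the same $V_i$ are far whenever $\conv F_u\cap\conv F_v=\emptyset$.
\end{lemma}

\begin{proof}
The set $D=\conv F-\conv F$ is compact, convex and symmetric. Suppose $u\neq v$ and $u-v=x-y$ with $x,y\in\conv F$. The $V_i$-components of $x$ and $y$ are probability vectors, so they equal $u$ and $v$. Then $x-u=y-v$ lies in both $\conv F_u$ and $\conv F_v$. So $D$ contains none of the finitely many differences in question. Take a sufficiently small closed Euclidean neighbourhood of $D$ as the unit ball.
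\end{proof}

\begin{proofof}{Theorem~\ref{thm.examples}}
In each example $X_i$ is uniform on $V_i$ and the norm comes from Lemma~\ref{lem.norm}. Thus $\Q(\sum X_i)\ge|F|/\prod|V_i|$.

Suppose first that $1/\alpha$ is not an integer. We use an abstract version of the octagon from \cite{JK}. With $k$ and $q\in(0,1)$ as in the definition of $\nu^*_\alpha$,
\[
t(\alpha,\alpha)=\frac{q^2}k+\frac{1-q^2}{k+1}<\alpha .
\]
Choose positive integers $r,m$ with $t(\alpha,\alpha)<r/m\le\alpha$. Let $V_1,V_2$ be copies of $\mathbb Z_m$, and put $F=\{(x,y):x+y\in\{1,\dots,r\}\}$. The slices are arcs of length $r\le m/2$, and disjoint arcs have disjoint convex hulls. By Katona's lemma \cite{Ka}, at most $r$ such arcs can intersect pairwise. So $\Q(X_i)\le r/m\le\Q(X_1+X_2)$, as required.

Now let $\alpha=1/k$ with $k\ge4$, and let $V_1,V_2,V_3$ be copies of $\{0,\dots,k-1\}$. Put $c=\lfloor3(k-1)/2\rfloor$. Then $t(\alpha,\alpha,\alpha)=W/k^3$, where $W=\lceil3k^2/4\rceil$ is the number of triples with sum $c$.

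Each slice is the edge set of a bipartite graph on the other two coordinates. The incidence vectors of the edges of a forest are linearly independent. So two disjoint slices whose union is a forest have disjoint convex hulls. It therefore suffices to find $F$ with $|F|>W$ in which any two parallel slices are disjoint and form a forest. Each $V_i$ is then a $k$-block.

We use the following property of a prime $p$. Any two parallel slices of $\{x+y+z=\text{const}\}\subseteq\mathbb Z_p^3$ are disjoint, and together they form a single cycle through all $2p$ vertices. Deleting a vertex or an edge from this cycle leaves a forest.

If $k$ is prime, take the triples with $x+y+z\equiv0\pmod k$, and delete $(x,x,-2x)$ for each $x\not\equiv0$. In each direction, all slices but one lose an edge. Moreover $|F|=k^2-k+1>W$, since $k\ge5$.

If $k$ is composite, there is a prime $p$ with $k<p\le\lceil3(k-1)/2\rceil$. For $k<25$ one of $5,7,11,13,17,19,23,29$ works. For $k\ge25$ there is a prime between $k$ and $6k/5$, by a theorem of Nagura \cite{N}. Let $F$ consist of the triples in $\{0,\dots,k-1\}^3$ with $x+y+z\equiv c\pmod p$. Every cycle loses a vertex, because $p>k$. The set $F$ contains the $W$ triples with sum $c$, and at least one more with sum $c+p\le3(k-1)$.
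\end{proofof}

For example, when $k=4$ the set $F$ consists of the twelve triples with sum $4$ together with $(3,3,3)$. It gives concentration at least $13/64$, whereas arithmetic progressions give $12/64$.

\end{document}
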